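\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qfor}{\mathcal{Q}^{-\infty}}
\newcommand{\pr}{\mathrm{p}}

\title{Formal geometric quantization through circle cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a prequantized Hamiltonian $K$-manifold $M$ whose moment map
stays proper when $K$ is replaced by a subgroup $H$. A theorem of
Paradan says that the formal geometric quantization $\qfor_K(M)$
restricts to $\qfor_H(M)$. We give a short proof. Finitely many
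symplectic cuts, each made with one circle, turn $M$ into a compact
orbifold. The theorem follows by applying the Meinrenken--Sjamaar
theorem to this orbifold, once for $K$ and once for $H$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction and statement of the result}

Let $K$ be a compact connected Lie group. By a \emph{prequantized
$K$-manifold} we mean a symplectic $K$-manifold $(M,\Omega)$ with an
equivariant moment map $\Phi:M\to\kgot^*$, an equivariant Hermitian
line bundle $L$, and an invariant Hermitian connection $\nabla$ such
that
\begin{equation}\label{eq:kostant}
\nabla^2=-i\Omega,\qquad
\Lcal(X)=\nabla_{X_M}+i\langle\Phi,X\rangle,\qquad
\iota(X_M)\Omega=-d\langle\Phi,X\rangle
\end{equation}
for $X\in\kgot$. Here $X_M(m)=\frac{d}{dt}|_0\,e^{-tX}m$, and
$\Lcal(X)$ is the infinitesimal action on sections of $L$.
\emph{Prequantized $K$-orbifolds} are defined in the same way, with $L$
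a line orbibundle.

Fix a maximal torus with Lie algebra $\tgot$ and a closed Weyl chamber
$C_K\subset\tgot^*$. The set $\widehat K\subset C_K$ of dominant weights
labels the irreducible representations $V^K_\mu$.

If $M$ is \textbf{compact}, its quantization $\Qcal_K(M)\in R(K)$ is the
equivariant index of the Dolbeault--Dirac operator twisted by $L$. The
same operator serves for every closed connected subgroup $H\subset K$,
so
\begin{equation}\label{eq:res-compact}
\Qcal_K(M)|_H=\Qcal_H(M).
\end{equation}
Each reduced space $M_{\mu,K}=\Phi^{-1}(K\cdot\mu)/K$ has a Riemann--Roch
number $\Qcal(M_{\mu,K})\in\Z$, even when it is singular (see Section
\ref{sec:QR}). These numbers are the multiplicities of $\Qcal_K(M)$, as
Guillemin and Sternberg \cite{GS82} had conjectured.

\begin{theo}[Meinrenken--Sjamaar {\cite[Theorem 2.9, Corollary 2.11]{MS}}]
\label{theo:QR}
Let $G$ be a compact connected Lie group. For every compact prequantized
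$G$-orbifold $N$,
$$
\Qcal_G(N)=\sum_{\mu\in\widehat G}\Qcal(N_{\mu,G})\,V_\mu^G .
$$
\end{theo}

Assume now only that $M$ is \textbf{proper}, meaning that $\Phi$ is a
proper map. The reduced spaces remain compact, and Weitsman
\cite{Weitsman} takes the formula above as the definition of the
\emph{formal quantization}:
$$
\qfor_K(M):=\sum_{\mu\in\widehat K}\Qcal(M_{\mu,K})\,V_\mu^K .
$$
This sum may be infinite. Since it is not defined through an operator
on $M$, the analogue of (\ref{eq:res-compact}) requires a proof.

For a closed connected subgroup $H$, let $\pr:\kgot^*\to\hgot^*$ be the
projection, so that $\Phi_H=\pr\circ\Phi$ is the moment map of $H$. Let
$b^\mu_\nu$ be the multiplicity of $V^H_\nu$ in $V^K_\mu|_H$. Our
purpose is to give a short proof of the following result.

\begin{theo}[Paradan {\cite[Theorem 1.3]{P1}}]\label{theo:main}
Let $M$ be a proper prequantized $K$-manifold, and let $H\subset K$ be a
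closed connected subgroup for which $\Phi_H$ is proper. Then
$\qfor_K(M)$ is $H$-admissible and $\qfor_K(M)|_H=\qfor_H(M)$.
Explicitly, for every $\nu\in\widehat H$,
\begin{equation}\label{eq:main}
\sum_{\mu\in\widehat K}b^\mu_\nu\,\Qcal(M_{\mu,K})=\Qcal(M_{\nu,H}),
\end{equation}
and the sum has finitely many non-zero terms.
\end{theo}

Paradan's original proof \cite{P1} cuts $M$ by means of a smooth
De~Concini--Procesi compactification of $K_\C$. The cut spaces may be
singular, and their symplectic forms match that of $M$ only up to
homotopy. He therefore extends Theorem \ref{theo:QR} to singular spaces,
using transversally elliptic symbols. His later proof \cite{P3} uses the
same compactifications and a product theorem of Hochs and Song
\cite{HS}. A semi-classical approach was introduced by Paradan and
Vergne \cite{PV}, and it led to the simplified proof of Loizides,
Paradan and Vergne \cite{LPV}. That proof involves all the powers $L^k$.
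It rests on showing that a piecewise quasi-polynomial function is
determined by the asymptotic expansions of certain distributions, and
that this construction is compatible with push-forward.

We need none of these tools. The only index-theoretic inputs are the
Borel--Weil--Bott theorem and Theorem \ref{theo:QR}, which concerns
compact spaces and is stated for orbifolds in \cite{MS}. We cut $M$ with
one circle at a time. Each cutting level is a single rational number,
which Sard's theorem allows us to take regular, so every cut produces an
orbifold. An elementary inequality, (\ref{eq:root}), ensures that each
circle action is defined where it is needed. The argument applies
unchanged when $M$ is an orbifold. It does not cover the spin$^c$
version proved in \cite{P3}.

The ingredients are known. The plan of comparing $M$ with a compact cut
comes from \cite{Weitsman,P1}, and the compact set $C$ of Section
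\ref{sec:proof} is taken from \cite{P1}. The circle actions are those of
Guillemin and Sternberg \cite{GS83}. Cutting is due to Lerman
\cite{Lerman}; see \cite{DGMW} for the line bundle. Woodward
\cite{Woodward} and Meinrenken \cite{Meinrenken} combined the two, and
our orbifold is an instance of their non-abelian cut, built in stages.
Meinrenken and Woodward \cite[Proposition 5.6]{MW} already used a cut to
reduce a statement about diagonal reductions of proper spaces to the
compact case. Martens and Thaddeus \cite{MT} note that non-abelian cuts
can make a proper space compact, and identify the cut of \cite{P1} as
one of them. What we add is the direct deduction of Theorem
\ref{theo:main} from Theorem \ref{theo:QR}. Everything we use about
cutting is proved below.

\section{Quantization of reduced spaces}\label{sec:QR}

We recall the definition of the integers in Theorem \ref{theo:QR}, and
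record two consequences.

Let $N$ be a proper prequantized $G$-orbifold. Following
\cite[Definition 2.3]{MS}, one blows up a small invariant neighbourhood
of $\Phi^{-1}(0)$ until its reduced space at $0$ is an orbifold. Then
$\Qcal(N_{0,G})$ is the Riemann--Roch number of this orbifold, with
coefficients in the orbibundle induced by $L$. It is independent of the
choices made \cite[Theorem 2.4]{MS}, and it is zero if $\Phi^{-1}(0)$ is
empty. If $N$ is connected and $0\in\Phi(N)$, it is also the
Riemann--Roch number of $\Phi^{-1}(a)/G_a$ for generic $a\in\Phi(N)$
close to $0$ \cite[Theorem 2.5]{MS}. This is the description used in
\cite{P1}.

For $\mu\in\widehat G$, one defines $\Qcal(N_{\mu,G})$ by applying this
to $N\times\overline{G\cdot\mu}$, where the bar indicates the opposite
symplectic form and the dual line bundle. For disconnected $N$ one sums
over the components, here and in Theorem \ref{theo:QR}.

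\begin{lem}\label{lem:local}
Let $(N,\Phi)$ and $(N',\Phi')$ be proper prequantized $G$-orbifolds,
and let $\mu\in\widehat G$. If $\Phi^{-1}(G\cdot\mu)$ and
$(\Phi')^{-1}(G\cdot\mu)$ have invariant open neighbourhoods which are
isomorphic as prequantized $G$-orbifolds, then
$\Qcal(N_{\mu,G})=\Qcal(N'_{\mu,G})$.
\end{lem}

\begin{proof}
Multiplying by $\overline{G\cdot\mu}$, we may suppose that $\mu=0$. By
properness, the two neighbourhoods contain the preimages of a small ball
around $0$. The construction above takes place inside these preimages.
\end{proof}

\begin{lem}\label{lem:branch}
If $b^\mu_\nu\neq0$, then $\mu\in K\cdot\pr^{-1}(\nu)$.
\end{lem}

\begin{proof}
By Borel--Weil--Bott and (\ref{eq:res-compact}),
$V^K_\mu|_H=\Qcal_H(K\cdot\mu)$. Theorem \ref{theo:QR} gives
$b^\mu_\nu=\Qcal((K\cdot\mu)_{\nu,H})$, which vanishes unless
$\nu\in\pr(K\cdot\mu)$.
\end{proof}

\section{Circle actions and symplectic cutting}

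In this section we replace $M$ by a compact orbifold, without changing
it over a prescribed bounded part of $\kgot^*$. We say that two
prequantized $K$-orbifolds \emph{agree over} an invariant open set
$B\subset\kgot^*$ if the preimages of $B$ under their moment maps are
isomorphic as prequantized $K$-orbifolds. We assume $K\neq\{e\}$, since
otherwise $M$ is already compact.

\subsection{Some invariant functions on $\kgot^*$}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots and
$\alpha_1^\vee,\dots,\alpha_r^\vee\in\tgot$ their coroots. For
$\xi\in\kgot^*$, let $\xi_+$ be the point where $K\cdot\xi$ meets $C_K$.
It depends continuously on $\xi$. To $v\in\tgot$ we attach a continuous
invariant function and an invariant open set:
$$
f_v(\xi)=\langle\xi_+,v\rangle,\qquad
D_v=\{\xi\in\kgot^* : \langle\xi_+,\alpha_i^\vee\rangle>0
\text{ whenever }\langle\alpha_i,v\rangle\neq0\}.
$$

\begin{lem}\label{lem:smooth}
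The function $f_v$ is smooth on $D_v$. For $\lambda\in D_v\cap C_K$ and
$k\in K$, its differential at $k\cdot\lambda$ is $k\cdot v\in\kgot$.
\end{lem}

\begin{proof}
The stabilizer $K_\lambda$ is connected, and its simple roots are the
$\alpha_i$ with $\langle\lambda,\alpha_i^\vee\rangle=0$. These vanish on
$v$, so $K_\lambda$ fixes $v$.

An invariant scalar product gives the orthogonal splitting
$\kgot^*=\kgot_\lambda^*\oplus\kgot\cdot\lambda$. Let $U$ be a small open
ball in $\kgot_\lambda^*$ centred at $\lambda$. By the slice theorem,
$K\cdot U$ is open and diffeomorphic to $K\times_{K_\lambda}U$. We may
also assume that the simple coroots which are positive at $\lambda$ are
positive on $U\cap\tgot^*$. Then a point of $U\cap\tgot^*$ which is
dominant for $K_\lambda$ is dominant for $K$. Hence
$\eta_+\in K_\lambda\cdot\eta$ for all $\eta\in U$, and
$$
f_v(k\cdot\eta)=\langle\eta,v\rangle\qquad(k\in K,\ \eta\in U).
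$$
This is a smooth function on $K\times_{K_\lambda}U$. Its differential at
$\lambda$ agrees with $v$ on $\kgot^*_\lambda$, and both vanish on
$\kgot\cdot\lambda$. Invariance gives the differential at
$k\cdot\lambda$.
\end{proof}

Call $v\in\tgot$ \emph{rational} if $e^{2\pi qv}=1$ for some integer
$q\geq1$. We now choose finitely many functions $f_v$ with a proper
maximum, each of them smooth wherever it is close to that maximum.

\begin{lem}\label{lem:F}
There are rational vectors $v_1,\dots,v_n\in\tgot$ and a constant $A>0$
such that the functions $f_j=f_{v_j}$ and $F=\max_jf_j$ have the
following properties.
\begin{itemize}
\item[(i)] The set $\{F\leq b\}\subset\kgot^*$ is compact for every $b$.
\item[(ii)] If $F(\xi)>A\,(F(\xi)-f_j(\xi))$, then $\xi\in D_{v_j}$.
\end{itemize}
\end{lem}

\begin{proof}
Write the half-sum of the positive roots as $\rho=\sum_i\rho_i\alpha_i$.
The $\rho_i$ are positive rational numbers, and
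$\langle\rho,\alpha_j^\vee\rangle=1$. Let $v_1,\dots,v_r$ be the basis of
the span of the coroots which is dual to
$\rho_1\alpha_1,\dots,\rho_r\alpha_r$. Let $v_{r+1},\dots,v_n$ be the
vectors of a rational basis of the centre of $\kgot$, together with
their negatives. All the $v_j$ are rational.

For $i\leq r$ we have $f_i\geq0$, because the inverse of the Cartan
matrix has non-negative entries. So $F(\xi)\leq b$ implies
$|\langle\xi_+,v_j\rangle|\leq b$ for all $j$. As the $v_j$ span $\tgot$,
this proves (i).

For $j>r$ we have $D_{v_j}=\kgot^*$. For $j\leq r$, the set $D_{v_j}$ is
defined by $\langle\xi_+,\alpha_j^\vee\rangle>0$. On the span of the
coroots, $\xi_+$ coincides with $\sum_{i\leq r}f_i(\xi)\rho_i\alpha_i$.
Since $F\geq f_i$, and $\langle\alpha_i,\alpha_j^\vee\rangle\leq0$ for
$i\neq j$, we have at the point $\xi$
\begin{equation}\label{eq:root}
F-\langle\xi_+,\alpha_j^\vee\rangle
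=\sum_{i\leq r}(F-f_i)\,\rho_i\langle\alpha_i,\alpha_j^\vee\rangle
\leq2\rho_j\,(F-f_j).
\end{equation}
Thus (ii) holds for any $A>0$ which exceeds all the $2\rho_j$.
\end{proof}

\textsc{Example}. For $K=\mathrm{SU}(3)$, view $\xi$ as a traceless
Hermitian matrix with eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3$.
Then $f_1=\lambda_1$, $f_2=-\lambda_3$, and $F$ is the operator norm.
For $j=1$, (\ref{eq:root}) reads $\lambda_1-\lambda_2\geq2\lambda_1-F$.
So the eigenvalue $\lambda_1$ is simple, hence smooth, wherever it
exceeds half the norm.

\subsection{Cutting: the case of one circle}

Let $(N,\Omega,\Phi,L,\nabla)$ be a prequantized $K$-orbifold, which need
not be proper. Fix $v\in\tgot$, and put $h=f_v\circ\Phi$ and
$W=\Phi^{-1}(D_v)$.

\begin{lem}\label{lem:circle}
If $e^{2\pi v}=1$, then $W$ is a prequantized $K\times S^1$-orbifold
with moment map $(\Phi,h)$.
\end{lem}

\begin{proof}
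For $m\in W$, let $\gamma(m)\in\kgot$ be the differential of $f_v$ at
$\Phi(m)$. By Lemma \ref{lem:smooth}, $\gamma$ is smooth and
equivariant, and
$$
e^{2\pi\gamma(m)}=1,\qquad e^{t\gamma(m)}\cdot\Phi(m)=\Phi(m),\qquad
\langle\Phi(m),\gamma(m)\rangle=h(m).
$$
Let $e^{it}\in S^1$ act on the point $m$ and on the fibre $L_m$ through
$e^{t\gamma(m)}\in K$. This preserves $\Phi$, hence $\gamma$, so it is an
action of $S^1$. It is unitary on $L$ and commutes with $K$.

At the point $m$, its generating vector field $V$ and its infinitesimal
action on sections are those of $X=\gamma(m)$. By (\ref{eq:kostant}), the
infinitesimal action is therefore $\nabla_V+ih$, and
$\iota(V)\Omega=-\langle d\Phi,\gamma\rangle=-dh$. The Lie derivative of
$\nabla$ along the action is, up to sign, $i(\iota(V)\Omega+dh)=0$. So
the action preserves $\nabla$ and $\Omega$, and it satisfies
(\ref{eq:kostant}) with moment map $h$.
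\end{proof}

\begin{prop}\label{prop:cut}
Suppose that $v$ is rational. Let $c$ be a rational number such that
$h^{-1}(c)$ lies in $W$ and contains no critical point of $h$. Then
there are a prequantized $K$-orbifold $(N',\Phi')$ which agrees with $N$
over $\{f_v<c\}$, and a continuous surjection $\pi:\{h\leq c\}\to N'$
with $\Phi'\circ\pi=\Phi$.
\end{prop}

\begin{proof}
After multiplying $v$ and $c$ by the same positive integer, we may assume
that $e^{2\pi v}=1$ and $c\in\Z$. On $\C$, with coordinate $z=x+iy$, take
the form $2\,dx\wedge dy$ and the trivial line bundle with connection
$d-i(x\,dy-y\,dx)$. Let $u\in S^1$ act on this bundle by
$(z,w)\mapsto(u^{-1}z,u^{-c}w)$. Then (\ref{eq:kostant}) holds with
moment map $|z|^2-c$.

By Lemma \ref{lem:circle}, $W\times\C$ is a prequantized
$K\times S^1$-orbifold, where $K$ acts on $W$ only and the circle acts
diagonally. The moment map of the circle is $h+|z|^2-c$. By hypothesis
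$0$ is a regular value, so the reduced space
$$
Y=\{(m,z)\in W\times\C : h(m)+|z|^2=c\}/S^1
$$
is a prequantized $K$-orbifold, with moment map $[m,z]\mapsto\Phi(m)$.

The map $s(m)=[m,\sqrt{c-h(m)}\,]$ is a continuous surjection from
$W\cap\{h\leq c\}$ onto $Y$. Where $z\neq0$, a unique element of $S^1$
makes $z$ real and positive. Hence $s$ restricts to a $K$-equivariant
diffeomorphism from $W\cap\{h<c\}$ onto $Y\cap\{z\neq0\}$. The form
$x\,dy-y\,dx$ vanishes on the real axis, so this diffeomorphism
identifies the line bundles together with their connections, and
therefore also the symplectic forms.

Glue $\{h<c\}$ to $Y$ by this isomorphism, and call the result
$(N',\Phi')$. The two open pieces are $(\Phi')^{-1}(\{f_v<c\})$ and
$(\Phi')^{-1}(D_v)$. Two points of $N'$ are thus either separated by
$\Phi'$ or contained in a common piece, so $N'$ is Hausdorff. Finally,
let $\pi$ be the identity on $\{h<c\}$ and $s$ on $W\cap\{h\leq c\}$.
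These relatively open sets cover $\{h\leq c\}$, because
$h^{-1}(c)\subset W$.
\end{proof}

\begin{rem}
Starting from a manifold, this construction only produces global
quotients $P/T'$, where $P$ is a $K\times T'$-manifold and the torus $T'$
acts locally freely. Indeed, if $N=P/T'$, then $N'=P'/(T'\times S^1)$,
where $P'$ is obtained by gluing $P|_{\{h<c\}}\times S^1$ to
$\{h+|z|^2=c\}\subset P|_W\times\C$ through
$(p,u)\mapsto u\cdot(p,\sqrt{c-h(p)})$. All our actions and bundles can
therefore be read on manifolds.
\end{rem}

\subsection{Cutting: the compact model}

\begin{prop}\label{prop:model}
Let $(M,\Phi)$ be a proper prequantized $K$-manifold, and let
$C\subset\kgot^*$ be compact. There is a compact prequantized
$K$-orbifold $(M',\Phi')$ which agrees with $M$ over an invariant open
set $B\supset C$, and which satisfies $\Phi'(M')\subset\Phi(M)$.
\end{prop}

\begin{proof}
Take $f_1,\dots,f_n$, $F$ and $A$ from Lemma \ref{lem:F}. We use the same
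letters for the pull-backs of these functions by any moment map. Choose
$R>A(n+1)$ so large that $B=\{F<R\}$ contains $C$, and put
$b_j=R+1+n-j$. We construct prequantized $K$-orbifolds $M^0,\dots,M^n$
such that:
\begin{itemize}
\item[(a)] $M^j$ agrees with $M$ over $B$, and its moment image lies in
$\Phi(M)$;
\item[(b)] $f_1,\dots,f_j\leq R+1$ on $M^j$;
\item[(c)] the subset $\{F\leq b_j\}$ of $M^j$ is compact.
\end{itemize}
Since $b_n=R+1$, (b) and (c) show that $M^n$ is compact, and we can take
$M'=M^n$.

As $\Phi$ is proper, we may start with $M^0=M$. Given $M^{j-1}$, consider
its compact subset
$$
E=\{f_j\geq R,\ F\leq b_{j-1}\}.
$$
On $E$ we have $F\geq R>A(n+1)\geq A(F-f_j)$. By Lemma \ref{lem:F}(ii),
the moment map sends $E$ into $D_{v_j}$, so $f_j$ is smooth near $E$. The
values of $f_j$ at its critical points in $E$ form a compact set. This
set has measure zero, by Sard's theorem in orbifold charts. We can
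therefore choose a rational number $c\in(R,R+1)$ outside it.

Let $N$ be the invariant open subset $\{F<b_{j-1}\}$ of $M^{j-1}$. The
level set $N\cap\{f_j=c\}$ lies in $E$, so Proposition \ref{prop:cut}
applies to $N$, $v_j$ and $c$. Put $M^j=N'$. Its moment image is that of
$N\cap\{f_j\leq c\}$, and $B$ is contained in
$\{F<b_{j-1}\}\cap\{f_j<c\}$. This gives (a) and (b). The subset
$\{F\leq b_j\}$ of $M^j$ is the image under $\pi$ of the compact subset
$\{F\leq b_j,\ f_j\leq c\}$ of $N$. This gives (c).
\end{proof}

\section{Restriction to a subgroup: proof of Theorem \ref{theo:main}}
\label{sec:proof}

Fix $\nu\in\widehat H$ and put $S=K\cdot\pr^{-1}(\nu)$. Since $\Phi_H$ is
proper, the set
$$
C=\Phi(M)\cap S=K\cdot\Phi\big(\Phi_H^{-1}(\nu)\big)
$$
is compact. By Lemma \ref{lem:branch}, $b^\mu_\nu\,\Qcal(M_{\mu,K})$
vanishes unless $\mu$ lies in the finite set $C\cap\widehat K$. Hence
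$\qfor_K(M)$ is $H$-admissible.

Let $M'$ and $B$ be given by Proposition \ref{prop:model} for this set
$C$. We compare the reduced spaces of $M$ and $M'$, first for $K$ and
then for $H$.

Let $\mu\in\widehat K$ satisfy $b^\mu_\nu\neq0$, so that $\mu\in S$. If
$\mu\in\Phi(M)$, then $\mu\in C\subset B$ and Lemma \ref{lem:local}
applies. Otherwise $\mu\notin\Phi'(M')$ as well, and both reduced spaces
are empty. Thus
\begin{equation}\label{eq:K}
b^\mu_\nu\,\Qcal(M_{\mu,K})=b^\mu_\nu\,\Qcal(M'_{\mu,K})
\qquad\text{for all }\mu\in\widehat K.
\end{equation}

Next, take a point of $M$ or of $M'$ which the moment map of $H$ sends to
$H\cdot\nu$. The moment map of $K$ sends it to
$\Phi(M)\cap\pr^{-1}(H\cdot\nu)\subset C\subset B$. So $\Phi^{-1}(B)$ and
$(\Phi')^{-1}(B)$ are isomorphic neighbourhoods of the two preimages of
$H\cdot\nu$. Lemma \ref{lem:local}, for the group $H$, gives
\begin{equation}\label{eq:H}
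\Qcal(M_{\nu,H})=\Qcal(M'_{\nu,H}).
\end{equation}

Finally, $M'$ is compact, so $\Qcal_K(M')|_H=\Qcal_H(M')$. Expand both
sides by Theorem \ref{theo:QR} and take the coefficient of $V^H_\nu$:
$$
\sum_{\mu\in\widehat K}b^\mu_\nu\,\Qcal(M'_{\mu,K})=\Qcal(M'_{\nu,H}).
$$
By (\ref{eq:K}) and (\ref{eq:H}), this is (\ref{eq:main}). \qed

\end{document}
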